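\documentclass[jmp,10pt,notitlepage,aps,nofootinbib]{revtex4-1}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ch}{Ch}

\begin{document}

\title{Absence of ballistic transport for electric lattice systems and quasi-periodic drives in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a particle on $\Z^d$ in a homogeneous electric field, without dissipation. For every short-range tight-binding Hamiltonian in a stationary medium, in any dimension and any magnetic field, we prove that the asymptotic velocity vanishes for almost every electric field. In particular, no Hall current survives the long-time limit. As a special case, a finite-level system driven by any number of tones, at any strength, does not persistently pump energy between them for almost every frequency vector. Both statements follow from a dimension-free matrix inequality. It gives an explicit rate, applies to arbitrary media after averaging over the initial site, and has a counterpart for quantum walks. We also obtain a lower bound on the non-stationarity of states that carry a Hall current.
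\end{abstract}

\maketitle

\section{Introduction}

Can a constant electric field sustain a current in an isolated lattice system? For the component along the field the answer is no: if the Hamiltonian is bounded, energy conservation makes its time average vanish, as observed by Bellissard, van Elst and Schulz-Baldes \cite{BES}. This says nothing about the transverse components, which are those of interest in the Hall effect. A Chern insulator in a weak field $F$ has states that carry the quantized Hall current and are stationary to all orders in $F$ \cite{Nenciu,MM}. Adiabatic theory therefore cannot decide whether the current persists at fixed $F\neq0$.

The same question arises for a finite-level system driven by $d$ incommensurate tones. Its Fourier modes form a lattice $\Z^d$ on which the frequency vector acts as an electric field, and a current on this lattice is a flow of energy between the drives. Martin, Refael and Halperin \cite{MRH} found a quantized flow of this kind in the adiabatic regime. Topological instabilities can be exact at a given frequency \cite{BJL}, and so can the pumping, if the drive is tuned to that frequency \cite{CMC}. Crowley, Martin and Chandran \cite{CMC} argued for two tones that generic perturbations make it transient.

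In dynamical systems the asymptotic pumping rate is known as the \emph{degree} of a cocycle with values in a compact group \cite{Fraczek,Krikorian01,Karaliolios}. Two tones correspond to a cocycle over a circle rotation. In that case renormalization gives a global theory at fixed frequency \cite{Krikorian01,Karaliolios,HPZ}, which shows that reducible cocycles, whose degree is zero, are dense for typical rotations. For more tones, reducibility is known for typical small analytic perturbations of constant systems \cite{Krikorian99}. We know of no non-perturbative result that excludes ballistic transport for three or more tones, where numerical studies find regions without localization on the accessible time scales \cite{LCC}. In discrete time, Cedzich and Werner \cite{CW} proved localization for almost every field for one-dimensional walks with a constant coin.

Here we settle the question for Lebesgue-typical fields. The dimension is arbitrary, the system is fixed in advance, and no smallness, analyticity or genericity is assumed. Table~\ref{tab} compares this with the earlier results.

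\begin{table}[h]
\begin{center}
\begin{tabular}{l|c|l|l}
systems & $d$ & fields & conclusion\\\hline\hline
bounded Hamiltonians \cite{BES} & any & all & no current along $F$\\
typical weak analytic drives \cite{Krikorian99} & any & Diophantine & reducibility\\
a dense set of drives \cite{Krikorian01,Karaliolios} & $2$ & fixed, typical & reducibility\\
walks with constant coin \cite{CW} & $1$ & almost all & localization\\\hline
all stationary media, all $C^2$ drives & any & almost all & zero velocity
\end{tabular}
\end{center}
\caption{Results that exclude ballistic transport. The last row is proved in this paper.}
\label{tab}
\end{table}

The proof makes the field complex. It combines Herman's subharmonicity method \cite{Herman} with Henrici's departure from normality \cite{Henrici}, which we estimate by trial similarity transformations. That the self-commutator of a matrix is the gradient of its norm along the similarity orbit is classical, see \cite{KN}. Sum rules for the non-real spectrum of Hermitian pencils also appear in work on the BMV conjecture and on tracial joint spectral measures \cite{Stahl,Heinavaara,DLV}. We prove the ones we need directly.

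Section~\ref{sec:system} introduces the models, states the results and derives their consequences. Section~\ref{sec:sum} contains the sum rules, and Section~\ref{sec:proof} the remaining proofs.

\section{System}\label{sec:system}

\subsection{The physical models}

The Hilbert space is $\ell^2(\Z^d)\otimes\CC^N$, with basis $\ket{x,\sigma}$ and position operator $Q=(Q_1,\dots,Q_d)$. We consider two kinds of dynamics in a field $F\in\R^d$.

\emph{Hamiltonians.} Let $H=Y+K$. The potential $Y=\bigoplus_xY_x$ consists of arbitrary Hermitian matrices and may be unbounded. The hopping term $K$ is self-adjoint, and there is $b\geq1$ such that
\begin{equation}\label{eq:b}
  \|K\|,\quad \|[K,e\cdot Q]\|,\quad \|[[K,e\cdot Q],e'\cdot Q]\|\ \leq\ b
\end{equation}
for all unit vectors $e,e'$. This covers all bounded finite-range hopping terms, with any magnetic phases. We set
\[
  H_F=H+F\cdot Q,\qquad \cU_F(t)=e^{-itH_F}.
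\]

\emph{Quantum walks.} Here $N=2d$ and $\sigma\in\{\pm e_1,\dots,\pm e_d\}$. The shift is $S\ket{x,\sigma}=\ket{x+\sigma,\sigma}$, and the coin $C=\bigoplus_xC_x$ consists of arbitrary unitary matrices. We set
\[
  W_F=e^{iF\cdot Q}SC,\qquad \cU_F(t)=W_F^t,\quad t\in\Z.
\]
The coin $C=1$ is ballistic in every field, so some backscattering is needed. With $\Lambda_L=[-L,L]^d\cap\Z^d$ we measure it by
\begin{equation}\label{eq:Gamma}
  \Gamma=\limsup_{L\to\infty}\frac1{|\Lambda_L|}\sum_{x\in\Lambda_L}\sum_\sigma\log\frac1{|C_x(-\sigma,\sigma)|}.
\end{equation}
It is finite, for example, for the Grover and Fourier coins.

In both cases we write $\alpha_t(A)=\cU_F(t)^*A\,\cU_F(t)$. The mean velocity up to time $T$ in the direction $e$ is
\[
  v_{F,e}(T)=\frac{\alpha_T(e\cdot Q)-e\cdot Q}{T}.
\]
It extends to a bounded operator, namely the time average of the current $j_e=i[K,e\cdot Q]$ or $j_e=W_F^*(e\cdot Q)W_F-e\cdot Q$, respectively. For Hamiltonians this follows by differentiating $e^{i\theta e\cdot Q}\cU_F(T)e^{-i\theta e\cdot Q}$ at $\theta=0$ with Duhamel's formula. For self-adjoint $v$ let
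\[
  \langle v^2\rangle_L=\frac1{N|\Lambda_L|}\sum_{x\in\Lambda_L}\sum_\sigma\|v\ket{x,\sigma}\|^2 .
\]
Thus $T^2\langle v_{F,e}(T)^2\rangle_L$ is the mean square displacement along $e$, averaged over the initial states in $\Lambda_L$.

\subsection{Stationary media}

Let $\Z^d$ act on a probability space $\Omega$ by measure-preserving maps $\vartheta_x$. Let $R_x$ be unitaries with $R_xQR_x^*=Q-x$, for instance magnetic translations. A measurable family $A=(A_\omega)$ is \emph{covariant} if $R_xA_\omega R_x^*=A_{\vartheta_x\omega}$. The essentially bounded covariant families form a von Neumann algebra $\cM$ with the faithful normal tracial state
\[
  \cT(A)=\frac1N\,\mathbb E\tr A_\omega(0,0),
\]
the trace per volume \cite{BES}. We put $\|A\|_\cT^2=\cT(A^*A)$.

A Hamiltonian is \emph{stationary} if $Y$ and $K$ are covariant and \eqref{eq:b} holds uniformly in $\omega$. A walk is stationary if $C$ is covariant under ordinary translations and $\mathbb E\log|C_0(-\sigma,\sigma)|>-\infty$ for all $\sigma$. Periodic, quasi-periodic and random media are all of this kind.

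The field breaks covariance only by a scalar: translating $\cU_F(t)$ produces a global phase, which cancels in $\alpha_t$. More precisely, $\cU_F(t)$ is the product of $e^{\mp itF\cdot Q}$ and a unitary in $\cM$. Hence $\alpha_t$ is an automorphism of $\cM$ that preserves $\cT$, and $v_{F,e}(T)\in\cM$.

\subsection{The main results}

The first result holds for every medium.

\begin{theorem}\label{thm:rate}
Let $F\in\R^d$ and $T\geq3$.
\begin{enumerate}
\item[(i)] For every Hamiltonian satisfying \eqref{eq:b}, every unit vector $e$ and every bounded interval $I$,
\[
  \limsup_{L\to\infty}\int_I\langle v_{F+se,e}(T)^2\rangle_L\,ds\leq\frac{25\,b^2(\pi b+8|I|)}{\log\log T}.
\]
\item[(ii)] For every walk, every $e\in\{e_1,\dots,e_d\}$ and integer $T$,
\[
  \limsup_{L\to\infty}\int_0^{2\pi}\langle v_{F+se,e}(T)^2\rangle_L\,\frac{ds}{2\pi}\leq\frac{25\,(\Gamma+17)}{\log\log T}.
\]
\end{enumerate}
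\end{theorem}

In a stationary medium the average over initial states can be removed.

\begin{theorem}\label{thm:main}
Consider a stationary Hamiltonian or a stationary walk on $\Z^d$. For Lebesgue-almost every $F\in\R^d$ the following hold as $T\to\infty$.
\begin{enumerate}
\item[(i)] $\|v_{F,e}(T)\|_\cT\to0$ for all $e$. In particular, the time-averaged current density $\cT(\rho\,v_{F,e}(T))$ tends to zero for every initial state $\rho\in\cM$.
\item[(ii)] Almost surely, $\|\,|Q|\,\cU_F(T)\psi\|=o(T)$ for every $\psi$ in the domain of $|Q|$.
\end{enumerate}
\end{theorem}

\begin{remark}~
\begin{enumerate}
\item The constants in Theorem~\ref{thm:rate}(i) do not depend on $d$, $N$, $F$ or the potential.
\item Exceptional fields cannot be excluded by an arithmetic condition. For $d\geq2$, every $F\neq0$ is exceptional for some smooth translation-invariant Hamiltonian, see Section~\ref{sec:drives}.
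\item We do not know the optimal rate in Theorem~\ref{thm:rate}(i). It cannot be a power of $T$ uniformly in $F$, see Section~\ref{sec:hall}. We make no claim about localization.
\end{enumerate}
\end{remark}

The proof works with finite matrices $H+zX$, where $X=e\cdot Q$ and $z=s+i\epsilon$. It has four steps:
\begin{enumerate}
\item The departure from normality of $H+zX$, divided by $\epsilon$, is a non-negative superharmonic function of $z$. Its integral over $s$ is bounded in terms of the hopping alone.
\item An observable that carries a current and almost commutes with $H+zX$ generates a similarity that lowers the norm of $H+zX$. This forces the function from step 1 to be large.
\item If the motion were ballistic, a time average of the current would be such an observable for a suitable $\epsilon$.
\item The resulting bound is independent of the size of the matrices and passes to the lattice.
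\end{enumerate}

\subsection{Implications for related models}

\subsubsection{Hall currents and almost stationary states}\label{sec:hall}

Let $H$ be stationary and bounded, and write $\partial_aA=i[A,Q_a]$. Call a projection $P\in\cM$ \emph{regular} if all $\partial_aP$ are bounded. Its Hall tensor is the antisymmetric matrix $\Ch_{aa'}(P)=i\cT(P[\partial_aP,\partial_{a'}P])$. We use the following form of the Kubo--Chern formula:
\begin{equation}\label{eq:hall}
  \cT(Pj_e)=e\cdot\Ch(P)F+\cT\big([H_F,P]\,[e\cdot\partial P,P]\big).
\end{equation}
To verify it, note that $\cT\circ\partial_a=0$ and $\partial_aP=[[\partial_aP,P],P]$. Hence
\[
  \cT(P\,\partial_aH)=-\cT(H\,\partial_aP)=\cT([H,P][\partial_aP,P]),
\]
and it remains to insert $[H,P]=[H_F,P]-iF\cdot\partial P$.

If $[H_F,P]=0$, then $\cT(Pv_{F,e}(T))=e\cdot\Ch(P)F$ for all $T$. By Theorem~\ref{thm:main}, for almost every $F$ no regular stationary projection has $\Ch(P)F\neq0$. The next statement quantifies this. It is proved in Section~\ref{sec:stationary}.

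\begin{proposition}\label{prop:zener}
Fix $F$, a unit vector $e$ and a measurable set $I\subset\R$ with $0<|I|<\infty$. Let $(P_s)_{s\in I}$ be a measurable family of regular projections with
\[
  e\cdot\Ch(P_s)F\geq w>0,\qquad\|e\cdot\partial P_s\|_\cT\leq\ell,\qquad\|[H_{F+se},P_s]\|_\cT\leq\delta .
\]
Then
\[
  \delta\geq\frac w{2\ell}\exp\Big(-\frac{5\pi b^2}{w|I|}\Big).
\]
\end{proposition}

For a Chern insulator in the fields $(f,s)$ with $|s|\leq f$, both $w$ and $|I|$ are of order $f$. So no uniformly regular family of states with the Hall tensor of the insulator is stationary to better than $e^{-\mathrm{const}/f^2}$, even on half of these fields. This is a lower bound on Zener tunnelling that uses no information on the band structure.

Conversely, for a periodic finite-range Chern insulator, adiabatic theory provides such families with $\delta=O(f^k)$ for every $k$ \cite{Nenciu,MM}. By \eqref{eq:hall} the velocity at time $T=f^{2-k}$ is then still at least of order $f$, and the integral in Theorem~\ref{thm:rate}(i) is at least of order $T^{-3/(k-2)}$. This rules out a uniform power law.

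\subsubsection{Quasi-periodic drives with any number of tones}\label{sec:drives}

Let $h$ be a $C^2$ function on $\TT^d=(\R/2\pi\Z)^d$ with values in the Hermitian $N\times N$ matrices. For a frequency vector $F$ let
\[
  i\frac{d}{dt}U_t(\theta)=h(\theta+tF)\,U_t(\theta),\qquad U_0(\theta)=1 .
\]
The work done by the $a$-th tone up to time $T$ is the observable
\[
  F_a\int_0^TU_t^*\,\frac{\partial h}{\partial\theta_a}(\theta+tF)\,U_t\,dt=iF_a\,U_T^*\frac{\partial U_T}{\partial\theta_a}.
\]

\begin{corollary}\label{cor:drives}
For every such $h$ and almost every $F\in\R^d$,
\[
  \sup_{\theta\in\TT^d}\|\nabla_\theta U_T(\theta)\|=o(T).
\]
Thus the degree is zero, and the mean power of each tone vanishes for all initial states and phases. Moreover, every $C^1$ family of projections with $U_t(\theta)P(\theta)U_t(\theta)^*=P(\theta+tF)$ has vanishing first Chern numbers.
\end{corollary}

\begin{proof}
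On $L^2(\TT^d;\CC^N)\cong\ell^2(\Z^d)\otimes\CC^N$ we have $Q=-i\nabla_\theta$, and multiplication by $h$ is a translation-invariant Hamiltonian satisfying \eqref{eq:b}. Since $(\cU_F(t)\psi)(\theta+tF)=U_t(\theta)\psi(\theta)$, the operator $v(T)=v_{F,e_a}(T)$ is multiplication by
\[
  v(T,\theta)=-\frac iT\,U_T^*\frac{\partial U_T}{\partial\theta_a}.
\]
For fixed $T_0$ we have $v(T)=T^{-1}\int_0^T\alpha_t(v(T_0))\,dt+O(T_0/T)$ in norm. Therefore
\[
  \|v(T,\theta)\|\leq\frac1T\int_0^T\|v(T_0,\theta+tF)\|\,dt+O(T_0/T).
\]
If $F$ is rationally independent, the right side converges uniformly in $\theta$ to the mean of $\|v(T_0,\cdot)\|$. This mean is at most $\sqrt N\|v(T_0)\|_\cT$, which tends to zero as $T_0\to\infty$ for almost every $F$ by Theorem~\ref{thm:main}.

For the last claim, \eqref{eq:hall} gives $\Ch(P)F=0$. Up to sign, $2\pi N\Ch(P)$ is the integer matrix of Chern numbers, so it vanishes by rational independence.
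\end{proof}

Every compact Lie group embeds in some $U(N)$, so the corollary covers quasi-periodic linear systems in all compact groups.

The counterdiabatic drives of \cite{CMC} show that exceptions occur. Given $F\neq0$ and $d\geq2$, choose a smooth projection $P(\theta)$ with $\Ch(P)F\neq0$ and put $h=i[F\cdot\nabla_\theta P,P]$. Then $[H_F,P]=0$, and by \eqref{eq:hall} the pumping persists at this $F$.

\section{Sum rules at complex field}\label{sec:sum}

Until Section~\ref{sec:restrict} all operators are $n\times n$ matrices. We write $\tau=n^{-1}\tr$ and $\|A\|_2^2=\tau(A^*A)$. We fix a Hermitian matrix $X$ with eigenvalues $x_1\leq\dots\leq x_n$, and let $z=s+i\epsilon$ with $\epsilon>0$.

Let $H$ be Hermitian. Denote by $H^\circ$ the matrix obtained from $H$ by deleting its diagonal blocks with respect to the eigenspaces of $X$. Let $\lambda_k(z)$ be the eigenvalues of $H_z=H+zX$, and define
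\begin{equation}\label{eq:u}
  u(z)=\epsilon\,\tau(X^2)-\frac1{n\epsilon}\sum_k(\im\lambda_k(z))^2 .
\end{equation}
The real part of the identity $\tr H_z^2=\sum_k\lambda_k^2$ gives two further expressions:
\begin{equation}\label{eq:u2}
  \epsilon\,u(z)=\tau(H_s^2)-\frac1n\sum_k(\re\lambda_k)^2=\frac12\Big(\|H_z\|_2^2-\frac1n\sum_k|\lambda_k|^2\Big).
\end{equation}
Schur's inequality states that $\sum_k|\lambda_k(A)|^2\leq\tr A^*A$ for every matrix $A$. Hence $u\geq0$.

\begin{lemma}\label{lem:sumH}
For every $\epsilon>0$,
\[
  \int_\R u(s+i\epsilon)\,ds\leq\pi\|H^\circ\|_2^2 .
\]
\end{lemma}

\begin{proof}
Away from finitely many points, the $\lambda_k$ are locally holomorphic in $z$. There the continuous function
\[
  \frac{(\im\lambda_k(z))^2}{\im z}=\sup_{a\in\R}\big(2a\im\lambda_k(z)-a^2\im z\big)
\]
is a supremum of harmonic functions, hence subharmonic. As $u$ is continuous, the exceptional points are removable. So $u$ is non-negative and superharmonic in the upper half-plane. It therefore dominates the Poisson integral of its values on the line $\im z=\epsilon$:
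\[
  \frac1\pi\int_\R\frac{y(y-\epsilon)}{s^2+(y-\epsilon)^2}\,u(s+i\epsilon)\,ds\leq y\,u(iy),\qquad y>\epsilon .
\]
First-order perturbation theory for $X+H/(iy)$ gives $\lambda_k(iy)=iyx_k+h_k+o(1)$ as $y\to\infty$, where the $h_k$ are the eigenvalues of $H-H^\circ$. By \eqref{eq:u2},
\[
  y\,u(iy)\to\|H\|_2^2-\|H-H^\circ\|_2^2=\|H^\circ\|_2^2 .
\]
Fatou's lemma finishes the proof.
\end{proof}

The point of this bound is that the diagonal blocks of $H$ do not enter. On the lattice they contain the potential and the field $F\cdot Q$, whose norm diverges with the volume.

For the unitary analogue, let $U$ be unitary and assume that the $x_k$ are integers. Let $\Pi_m$ be the spectral projection of $X$ onto $(-\infty,m]$, and let $n_m$ be its rank. Let $D_m$ be the modulus of the determinant of $\Pi_mU\Pi_m$ on the range of $\Pi_m$, with $D_m=1$ if $n_m=0$. Put
\[
  \gamma=\frac1n\sum_{m\in\Z}\log\frac1{D_m}\in[0,\infty].
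\]
Now let $\lambda_k(z)$ be the eigenvalues of $W_z=e^{izX}U$, ordered by decreasing modulus, and define
\begin{equation}\label{eq:uW}
  u(z)=\epsilon\,\tau(X^2)-\frac1{n\epsilon}\sum_k(\log|\lambda_k(z)|)^2 .
\end{equation}

\begin{lemma}\label{lem:sumW}
For every $\epsilon>0$,
\[
  \int_0^{2\pi}u(s+i\epsilon)\,ds\leq4\pi\gamma .
\]
\end{lemma}

\begin{proof}
Let $c_k=\log|\lambda_k|+\epsilon x_k$. The value of $|\det W_z|$ shows that $\sum_kc_k=0$. Since $(\log|\lambda_k|)^2\geq\epsilon^2x_k^2-2\epsilon x_kc_k$, summation by parts gives
\[
  u(z)\leq\frac2n\sum_kx_kc_k=-\frac2n\sum_{m\in\Z}\ \sum_{k\leq n_m}c_k .
\]
Fix $m$ with $0<n_m<n$ and set $\zeta=e^{iz}$. The inner sum is the logarithm of the spectral radius of
\[
  A(\zeta)=\zeta^{-(x_1+\dots+x_{n_m})}\textstyle\bigwedge^{n_m}(\zeta^XU).
\]
This is a polynomial in $\zeta$. Since $x_{n_m}<x_{n_m+1}$, its value $A(0)$ is $\bigwedge^{n_m}U$ followed by the rank-one projection $\bigwedge^{n_m}\Pi_m$, and has spectral radius $D_m$. The logarithm of the spectral radius is the decreasing limit of the subharmonic functions $2^{-p}\log\|A(\zeta)^{2^p}\|$. Its mean over $|\zeta|=e^{-\epsilon}$ is therefore at least $\log D_m$. Summing over $m$ proves the claim.
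\end{proof}

\section{Proof of the absence of ballistic transport}\label{sec:proof}

We first bound $u$ from below, then deduce the matrix form of Theorem~\ref{thm:rate}, and finally pass to the lattice. In the two matrix settings the current is
\[
  j=i[H,X]\qquad\text{and}\qquad j=U^*XU-X,
\]
respectively. It is unchanged when $H$ is replaced by $H_s$, or $U$ by $W_s$, with $s$ real.

\subsection{Trial similarities}

\begin{lemma}\label{lem:trialH}
Let $V$ be Hermitian with $\|V\|\leq1$, and let $\kappa>0$. The function \eqref{eq:u} satisfies
\[
  u(s+i\epsilon)\geq2\kappa\,\tau(Vj)-\kappa^2e^{4\kappa}\big(\epsilon^{-1}\|[V,H_s]\|_2^2+\epsilon\|[V,X]\|_2^2\big).
\]
\end{lemma}

\begin{proof}
Work in an eigenbasis of $V$, with eigenvalues $\beta_p\in[-1,1]$. Schur's inequality for $e^{\kappa V}H_ze^{-\kappa V}$ and the bound $e^y\leq1+y+\frac12y^2e^{|y|}$ give
\begin{align*}
  \frac1n\sum_k|\lambda_k|^2&\leq\frac1n\sum_{p,q}e^{2\kappa(\beta_p-\beta_q)}|(H_z)_{pq}|^2\\
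  &\leq\|H_z\|_2^2+2\kappa\,\tau(V[H_z,H_z^*])+2\kappa^2e^{4\kappa}\|[V,H_z]\|_2^2 .
\end{align*}
Here $[H_z,H_z^*]=-2\epsilon j$. Moreover $\|[V,H_z]\|_2^2=\|[V,H_s]\|_2^2+\epsilon^2\|[V,X]\|_2^2$, because $[V,H_s]$ is anti-Hermitian and $i[V,X]$ is Hermitian. Insert this into the last expression in \eqref{eq:u2}.
\end{proof}

\begin{lemma}\label{lem:trialW}
For $V$ and $\kappa$ as above, the function \eqref{eq:uW} satisfies
\[
  u(s+i\epsilon)\geq2\kappa\,\tau(Vj)-2\kappa^2e^{4\kappa}\Big(\epsilon^{-1}\|[V,W_s]\|_2^2+\epsilon\big(\|[V,X]\|_2+2\|j\|_2\big)^2\Big).
\]
\end{lemma}

\begin{proof}
Put $V_0=W_sVW_s^*$ and $\Delta=V-V_0$. For $0\leq r\leq1$ let
\[
  V_r=V_0+r\Delta,\qquad Z_r=e^{-\kappa V_r}e^{-r\epsilon X}e^{\kappa V_0}.
\]
Then $Z_0=1$ and $Z_1W_s=e^{-\kappa V}W_ze^{\kappa V}$. Let $G_r$ be the Hermitian part of $\dot Z_rZ_r^{-1}$. By Rellich's theorem, $Z_rZ_r^*$ has eigenvalues $\eta_k(r)^2$ and orthonormal eigenvectors $\phi_k(r)$ that are analytic in $r$. Differentiation gives $\frac d{dr}\log\eta_k=\langle\phi_k,G_r\phi_k\rangle$.

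By Weyl's majorant theorem \cite{Bhatia}, the logarithms of the moduli of the eigenvalues of an invertible matrix are majorized by the logarithms of its singular values. Apply this to $Z_1W_s$ and use the Cauchy--Schwarz inequality:
\begin{equation}\label{eq:path}
  \frac1n\sum_k(\log|\lambda_k|)^2\leq\frac1n\sum_k(\log\eta_k(1))^2\leq\int_0^1\|G_r\|_2^2\,dr .
\end{equation}

Fix $r$ and work in an eigenbasis of $V_r$, with eigenvalues $\beta_p\in[-1,1]$. Writing $y=\kappa(\beta_p-\beta_q)$, Duhamel's formula yields
\[
  (G_r)_{pq}=-\kappa\,\frac{\sinh y}{y}\,\Delta_{pq}-\epsilon\cosh y\;X_{pq}.
\]
For $|y|\leq2\kappa$ we have $\sinh^2y\leq y^2e^{4\kappa}$ and $0\leq\frac{\sinh2y}{2y}-1\leq|y|e^{4\kappa}$. Hence
\[
  |(G_r)_{pq}|^2\leq\epsilon^2|X_{pq}|^2+2\kappa\epsilon\re\big(\overline{\Delta_{pq}}X_{pq}\big)+e^{4\kappa}\big(\kappa|\Delta_{pq}|+\epsilon|yX_{pq}|\big)^2 ,
\]
and after summation
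\[
  \|G_r\|_2^2\leq\epsilon^2\tau(X^2)+2\kappa\epsilon\,\tau(\Delta X)+2\kappa^2e^{4\kappa}\big(\|\Delta\|_2^2+\epsilon^2\|[V_r,X]\|_2^2\big).
\]
Finally, $\|\Delta\|_2=\|[V,W_s]\|_2$. From $W_s^*XW_s=X+j$ we get $\tau(\Delta X)=-\tau(Vj)$ and $\|[V_r,X]\|_2\leq\|[V,X]\|_2+2\|j\|_2$. Now combine \eqref{eq:path} with \eqref{eq:uW}.
\end{proof}

\subsection{A dimension-free inequality}

Let $\alpha^s_t$ be the Heisenberg evolution generated by $H_s$ or $W_s$, and put $v_s(T)=(\alpha^s_T(X)-X)/T$. In the Hermitian case let $I$ be any bounded interval and $c=\pi\|H^\circ\|_2^2$. In the unitary case let $I=[0,2\pi]$ and $c=4\pi\gamma$, and take $T$ to be an integer.

\begin{proposition}\label{prop:matrix}
Suppose that $\|j\|\leq b$ and $\|[X,j]\|\leq b$, where $b\geq1$. Then for $T\geq3$,
\[
  \int_I\|v_s(T)\|_2^2\,ds\leq\frac{25\,b\,(c+8b|I|)}{\log\log T}.
\]
\end{proposition}

\begin{proof}
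The maps $\alpha_t^s$ are unitary for $\|\cdot\|_2$. So $\tau(j\,\alpha^s_t(j))=\int e^{it\xi}\,d\mu_s(\xi)$ with a positive measure $\mu_s$ of mass at most $b^2$. Put $\nu=|\xi|$ in continuous time and $\nu=|1-e^{i\xi}|$ in discrete time. For $r\geq1$ define
\[
  M(r)=\int_I\int\frac{d\mu_s(\xi)}{1+r^2\nu^2}\,ds .
\]
This function is $C^1$, non-increasing and at most $b^2|I|$. The time average of $e^{it\xi}$ up to time $T$ has modulus at most $\min(1,2/(T\nu))$, and $\min(1,4/y^2)\leq5/(1+y^2)$. Therefore
\begin{equation}\label{eq:vM}
  \int_I\|v_s(T)\|_2^2\,ds\leq5M(T).
\end{equation}

Let $p_r$ be the probability distribution on times with Fourier transform $(1+r^2\nu^2)^{-1}$. In continuous time it has the density $e^{-|t|/r}/(2r)$. In discrete time it has the weights $\frac{1-\rho}{1+\rho}\rho^{|t|}$, where $0<\rho<1$ and $r^2=\rho/(1-\rho)^2$. In both cases the mean of $|t|$ is at most $r$. We use the trial observables
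\[
  V_s=\frac1b\int\alpha_t^s(j)\,dp_r(t),\qquad\|V_s\|\leq1 .
\]
Let $A$ be the integral over $I$ of $\|[V_s,H_s]\|_2^2$ or $\|[V_s,W_s]\|_2^2$, respectively. By the spectral theorem,
\[
  \int_I\tau(V_sj)\,ds=\frac{M(r)}b,\qquad A=\frac1{b^2}\int_I\int\frac{\nu^2\,d\mu_s}{(1+r^2\nu^2)^2}\,ds=-\frac{M'(r)}{2b^2r}.
\]
To bound the commutator with $X$, write
\[
  [X,\alpha_t^s(j)]=\alpha_t^s([X,j])-[\alpha_t^s(X)-X,\alpha_t^s(j)].
\]
This has norm at most $b+2b^2|t|$. Hence $\|[V_s,X]\|+2\|j\|\leq1+2br+2b\leq5br$. Put $B=25b^2r^2|I|$.

Integrate Lemma~\ref{lem:trialH} or \ref{lem:trialW} over $I$ and compare with Lemma~\ref{lem:sumH} or \ref{lem:sumW}. In the Hermitian case we use $u\geq0$ outside $I$. This gives
\[
  \frac{2\kappa}bM(r)\leq c+2\kappa^2e^{4\kappa}\inf_{\epsilon>0}\Big(\frac A\epsilon+\epsilon B\Big)=c+4\kappa^2e^{4\kappa}\sqrt{AB},
\]
where $AB=-\frac{25}2|I|\,rM'(r)$.

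Since $\int_1^T(-M')\,dr\leq b^2|I|$, there is $r\in[1,T]$ with $-rM'(r)\leq b^2|I|/\log T$. Choose this $r$ and $\kappa=\frac1{10}\log\log T$, so that $\sqrt{\log T}=e^{5\kappa}$. As $\kappa^2e^{-\kappa}\leq4e^{-2}$, we obtain
\[
  \frac{2\kappa}bM(T)\leq\frac{2\kappa}bM(r)\leq c+10\sqrt2\,b|I|\,\kappa^2e^{-\kappa}\leq c+8b|I| .
\]
Together with \eqref{eq:vM} this is the claim.
\end{proof}

\subsection{Finite restrictions}\label{sec:restrict}

Let $\chi$ be the projection onto the sites in $\Lambda=\Lambda_L$, and let $\chi'=1-\chi$. We write $\|\cdot\|_{\rm HS}$ for the unnormalized Hilbert--Schmidt norm.

\begin{proof}[Proof of Theorem~\ref{thm:rate}(i)]
If $\|[Q_a,A]\|\leq b$ for all $a$, then
\begin{equation}\label{eq:boundary}
  \|\chi'A\chi\|_{\rm HS}^2\leq\sum_{x\in\Lambda}\sum_{\sigma,a}\frac{\|[Q_a,A]\ket{x,\sigma}\|^2}{\operatorname{dist}(x,\Z^d\setminus\Lambda)^2}=O(L^{d-1}).
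\end{equation}
By \eqref{eq:b} this applies to $A=K$ and to $A=j_e$.

Replace $K$ by $\tilde K=\chi K\chi+\chi'K\chi'$, and denote the resulting current and mean velocity by $\tilde\jmath_e$ and $\tilde v(T)$. Duhamel's formula gives, uniformly in the field,
\[
  \|v(T)-\tilde v(T)\|_{\rm HS}\leq\|j_e-\tilde\jmath_e\|_{\rm HS}+2bT\|K-\tilde K\|_{\rm HS}=o(|\Lambda|^{1/2})
\]
as $L\to\infty$. Hence $\langle v_{F+se,e}(T)^2\rangle_L=\|v_s(T)\|_2^2+o(1)$ uniformly in $s$. Here $v_s(T)$ belongs to the matrices $\chi H_F\chi$ and $X=\chi\,(e\cdot Q)\,\chi$ on the range of $\chi$.

These matrices satisfy the assumptions of Proposition~\ref{prop:matrix} with the constant $b$ from \eqref{eq:b}. Since $Y+F\cdot Q$ commutes with $e\cdot Q$, we have $\|(\chi H_F\chi)^\circ\|_2\leq\|K\|\leq b$. Thus $c\leq\pi b^2$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(ii)]
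Let $e=e_a$ and $\Sigma\ket{x,\sigma}=\sigma_a\ket{x,\sigma}$. We measure the position by twice the midpoint of the bond last traversed:
\[
  X=2Q_a-\Sigma=Q_a+SQ_aS^* .
\]
This operator has integer spectrum. As $Q_a$ commutes with $C$,
\begin{equation}\label{eq:gauge}
  e^{isX}W_F=e^{-isQ_a}\,W_{F+2se_a}\,e^{isQ_a}.
\end{equation}

On the range of $\chi$ define the reflecting shift by $S_\Lambda\ket{x,\sigma}=\ket{x+\sigma,\sigma}$ if $x+\sigma\in\Lambda$, and $S_\Lambda\ket{x,\sigma}=\ket{x,-\sigma}$ otherwise. It permutes the basis, and in both cases $S_\Lambda^*XS_\Lambda=2Q_a+\Sigma$. For $U=e^{iF\cdot Q}S_\Lambda C$ we therefore have
\[
  j=C^*\Sigma C+\Sigma,\qquad[X,j]=-[\Sigma,C^*\Sigma C].
\]
So Proposition~\ref{prop:matrix} applies with $b=2$.

The number $D_m$ is the product over $x\in\Lambda$ of the moduli of the minors of $C_x$ with rows $\{\sigma:2x_a+\sigma_a\leq m\}$ and columns $\{\sigma:2x_a-\sigma_a\leq m\}$. For $m=2x_a-1$ this minor is $C_x(-e_a,e_a)$. For $m=2x_a$ it is complementary to the entry $C_x(e_a,-e_a)$, and by unitarity it has the same modulus as that entry. For all other $m$ its modulus is $1$. Hence
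\[
  \gamma=\frac1{2d|\Lambda|}\sum_{x\in\Lambda}\log\frac1{|C_x(-e_a,e_a)\,C_x(e_a,-e_a)|},\qquad\limsup_{L\to\infty}\gamma\leq\frac\Gamma2 ,
\]
and Proposition~\ref{prop:matrix} gives
\[
  \int_0^{2\pi}\|v_s(T)\|_2^2\,\frac{ds}{2\pi}\leq\frac{100(\gamma+8)}{\log\log T}.
\]

A walker starting farther than $T$ from the boundary does not see it within time $T$. For such $x$, \eqref{eq:gauge} and $\|X-2Q_a\|\leq1$ imply
\[
  \|v_{F+2se_a,e_a}(T)\ket{x,\sigma}\|^2\leq\tfrac12\|v_s(T)\ket{x,\sigma}\|^2+2T^{-2}.
\]
The other sites form a vanishing fraction of $\Lambda$, and $\|v_{F+2se_a,e_a}(T)\|\leq1$. Since $W_F$ is $2\pi$-periodic in each component of $F$, the mean over $s$ is unchanged if $2s$ is replaced by $s$. We obtain the bound $(25\Gamma+400)/\log\log T+2T^{-2}$, which implies the claim.
\end{proof}

\subsection{Zero velocity in stationary media}\label{sec:stationary}

We use Lance's individual ergodic theorem \cite{Lance}. Let $\alpha$ be an automorphism of a von Neumann algebra $\cM$ that preserves a faithful normal state $\cT$, and let $A\in\cM$. Then there is $\hat A\in\cM$ such that, for every $\eta>0$, some projection $p\in\cM$ satisfies
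\[
  \cT(1-p)<\eta\qquad\text{and}\qquad\lim_{m\to\infty}\Big\|\Big(\frac1m\sum_{k=0}^{m-1}\alpha^k(A)-\hat A\Big)p\Big\|=0 .
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By linearity it suffices to treat $e=e_a$ for $a=1,\dots,d$. It also suffices to consider integer times, because $\|v_{F,e}(T)-v_{F,e}(\lfloor T\rfloor)\|=O(1/T)$. For integer $m$ the operator $v_{F,e}(m)$ is the ergodic average of $v_{F,e}(1)$ under $\alpha_1$. Let $\hat v_{F,e}$ be its limit in Lance's theorem. The averages are uniformly bounded, so they also converge in $\|\cdot\|_\cT$. In particular $\|\hat v_{F,e}\|_\cT$ is a measurable function of $F$.

By covariance, $\mathbb E\langle v^2\rangle_L=\|v\|_\cT^2$ for every $L$. We take expectations in Theorem~\ref{thm:rate} and use the reverse Fatou lemma. For walks, $\mathbb E\,\Gamma<\infty$ by the ergodic theorem. This gives
\[
  \int_0^{2\pi}\|v_{F+se,e}(m)\|_\cT^2\,ds=O(1/\log\log m)
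\]
for every $F$. Letting $m\to\infty$, we find $\hat v_{F+se,e}=0$ for almost every $s\in[0,2\pi]$. By Fubini's theorem, $\hat v_{F,e}=0$ for almost every $F$. This proves (i).

Fix $F$ with $\hat v_{F,e}=0$. Choose projections $p_k\in\cM$ with $\cT(1-p_k)<2^{-k}$ and $\|v_{F,e}(m)p_k\|\to0$ as $m\to\infty$. For each basis vector,
\[
  \sum_k\mathbb E\,\|(1-p_k)\ket{x,\sigma}\|^2<\infty ,
\]
so almost surely $p_k\to1$ strongly. The norm in $\cM$ is an essential supremum, and the $v_{F,e}(m)$ are uniformly bounded. It follows that almost surely $v_{F,e}(T)\to0$ strongly. Since
\[
  \|Q_a\,\cU_F(T)\psi\|\leq\|Q_a\psi\|+T\|v_{F,e_a}(T)\psi\|,
\]
this proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:zener}]
Apply Lemmas~\ref{lem:sumH} and \ref{lem:trialH} to the matrices $\chi H_F\chi$, $X=\chi(e\cdot Q)\chi$ and $V=\chi P_s\chi$, and integrate over $s\in I$. By \eqref{eq:boundary}, the matrices $V\chi j_e\chi$ and $[V,\chi H_{F+se}\chi]$ differ from $\chi P_sj_e\chi$ and $\chi[P_s,H_{F+se}]\chi$ by $o(1)$ in $\|\cdot\|_2$, uniformly in $s$ and $\omega$. Also $[V,X]=\chi[P_s,e\cdot Q]\chi$. Taking expectations and letting $L\to\infty$ yields
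\[
  2\kappa\int_I\cT(P_sj_e)\,ds\leq\pi b^2+\kappa^2e^{4\kappa}|I|\,(\epsilon^{-1}\delta^2+\epsilon\ell^2)
\]
for all $\kappa,\epsilon>0$.

We have $e\cdot\Ch(P_s)e=0$ and $\|[e\cdot\partial P_s,P_s]\|_\cT=\|e\cdot\partial P_s\|_\cT$. So \eqref{eq:hall} gives $\cT(P_sj_e)\geq w-\delta\ell$. Optimize over $\epsilon$ and choose $\kappa=\pi b^2/(w|I|)$. The result is
\[
  \frac w2\leq(1+\kappa e^{4\kappa})\,\delta\ell\leq e^{5\kappa}\delta\ell ,
\]
which is the claim.
\end{proof}

\end{document}
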